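# A sharp condition for hamiltonian cycles beyond the Chvátal–Erdős bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chvátal and Erdős proved that a graph is hamiltonian if its independence number $\alpha$ is at most its connectivity $\kappa$. Bigalke and Jung extended this to 1-tough graphs with $\alpha\le\kappa+1$ and $\kappa\ge4$. We prove that there is an absolute constant $\varepsilon>0$ such that a graph with $\alpha\le(1+\varepsilon)\kappa$ is hamiltonian if its scattering number is at most $\kappa-\alpha+1$. This bound is best possible for every positive value of $\alpha-\kappa$. Consequently, any fixed toughness greater than 1 improves the Chvátal–Erdős condition by a constant factor.

## 1 Introduction

We consider finite simple graphs and follow [5] for undefined terms. We write $\alpha=\alpha(G)$, $\kappa=\kappa(G)$ and $\omega(G)$ for the independence number, the connectivity and the number of components of $G$. The least number of disjoint paths covering $V(G)$ is denoted by $p(G)$. For $U\subset V(G)$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$, and let $\alpha(U)=\alpha(G[U])$. Two disjoint sets are *anticomplete* if no edge joins them. A *cutset* is a set $S$ with $\omega(G-S)\ge2$.

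A graph is *$t$-tough* if $|S|\ge t\,\omega(G-S)$ for every cutset $S$. Chvátal [3] conjectured that some constant toughness forces a hamiltonian cycle; see the survey [1]. The additive counterpart of toughness is Jung's *scattering number* [10],
$$s(G)=\max\{\omega(G-S)-|S| : S\text{ is a cutset}\},$$
where $s(G)=-\infty$ for complete graphs. Thus $G$ is 1-tough if and only if $s(G)\le0$.

Our starting point is the following pair of results.

**Theorem 1.1** ([4]). *Every graph of order at least three with $\alpha\le\kappa$ is hamiltonian.*

**Theorem 1.2** ([2]). *Every 1-tough graph with $\kappa\ge3$ and $\alpha\le\kappa+1$, other than the Petersen graph, is hamiltonian.*

Recent work has sought to replace the condition $\alpha\le k$ by the exclusion of an induced $K_2\cup kK_1$. A conjecture of Shi and Shan [18] in this direction was settled by Xu, Li and Zhou [20] and, in the following stronger form, by Ota and Sanka.

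**Theorem 1.3** ([14]). *For $k\ge2$, every 1-tough $k$-connected $(K_2\cup kK_1)$-free graph with minimum degree at least $3(k-1)/2$, other than the Petersen graph, is hamiltonian.*

For $k\ge4$, Sanka [17] reached connectivity $k-1$ for graphs of order at least $k^2+k+1$ and minimum degree at least $k$. Examples in [2, 14] show that 1-toughness does not suffice at connectivity $k-2$, even when $\alpha=k$. This raises the question of how much toughness is needed to go further. We answer it exactly, in terms of $s(G)$, when $\alpha-\kappa$ is at most a small constant times $\kappa$.

**Theorem 1.4.** *There is an absolute constant $\varepsilon>0$ such that every graph $G$ of order at least three with*
$$\alpha\le(1+\varepsilon)\kappa\qquad\text{and}\qquad s(G)\le\kappa-\alpha+1$$
*is hamiltonian.*

The case $\alpha=\kappa+1$ is Theorem 1.2 for large $\kappa$. A $t$-tough graph with $t\ge1$ has $s(G)\le-(1-1/t)\kappa$, which gives the following.

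**Corollary 1.5.** *For $t\ge1$, every $t$-tough graph of order at least three with $\alpha\le\min\{1+\varepsilon,\,2-1/t\}\,\kappa$ is hamiltonian.*

The bound on $s(G)$ is sharp. For $\kappa\ge m\ge1$, attach a pendant vertex to each vertex of $K_{2m-1}$, add $\kappa-m+1$ isolated vertices, and join the result to $K_\kappa$. This graph has connectivity $\kappa$, independence number $\kappa+m$ and scattering number $2-m=\kappa-\alpha+2$. It is not hamiltonian, since $\kappa+1$ paths are needed to cover the vertices outside $K_\kappa$. For $m\ge2$ its toughness is $2-(\kappa+2)/\alpha$. Hence, for $1<t<3/2$, the factor in Corollary 1.5 cannot exceed $1/(2-t)$. This agrees with $2-1/t$ to first order as $t\to1$.

We derive Theorem 1.4 from a characterization.

**Theorem 1.6.** *There is an absolute constant $\varepsilon>0$ such that a graph $G$ of order at least three with $\alpha\le(1+\varepsilon)\kappa$ is hamiltonian if and only if $p(G-S)\le|S|$ for every cutset $S$.*

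A related structure of many cliques and a small separator appears in the algorithm of Fomin et al. [6] for path covers of size close to $\alpha$. Our proof uses Pósa's rotations [15], minimal initial segments as in Veldman [19] and Kouider [11], and the absorbing method [16].

We do not compute $\varepsilon$; the Petersen graph shows that $\varepsilon<1/3$. We also leave the following open.

**Problem 1.7.** Does Theorem 1.4 hold for $(K_2\cup kK_1)$-free graphs with $k$ in place of $\alpha$, when $k$ is large?

Section 2 contains preliminary lemmas. In Section 3 we find almost spanning cycles, and in Section 4 we make them spanning when $-s(G)$ is a large multiple of $\alpha-\kappa$. Section 5 proves Theorems 1.4 and 1.6.

## 2 Preliminary

Besides the theorems of Hall, König and Turán and the fan lemma, we use four known results.

* **Häggkvist–Thomassen [9].** In a $k$-connected graph with $k\ge2$, any $k-1$ disjoint edges lie on a cycle.
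* **Moon–Moser [12].** A bipartite graph with $n\ge2$ vertices on each side and minimum degree greater than $n/2$ is hamiltonian.
* **Gallai–Milgram [8].** A digraph is covered by at most $\alpha$ disjoint directed paths, where $\alpha$ refers to the underlying graph.
* **Gallai [7].** For $I\subset V(F)$, the maximum number of disjoint paths joining two vertices of $I$, with no interior vertex in $I$, equals $\min_T\big(|T|+\sum_J\lfloor|I\cap J|/2\rfloor\big)$. Here $T\subset V(F)$ and $J$ ranges over the components of $F-T$.

Cycles are oriented, and $x^+$ and $x^-$ denote the successor and predecessor of $x$. We define $X^+$, $X^-$, $x\overrightarrow Cy$ and $x\overleftarrow Cy$ as usual.

Let $x,y\in V(C)$ be distinct. Let $P$ be an $xy$-path with nonempty interior and $Q$ an $x^+y^+$-path, whose interiors are disjoint and avoid $C$. Then
$$xPy\overleftarrow Cx^+Qy^+\overrightarrow Cx$$
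is a cycle containing $V(C)$ and all edges of $C$ except possibly $xx^+$ and $yy^+$. We call this an *exchange*.

For a linear forest $\Lambda$, a cycle containing $\Lambda$ is *$\Lambda$-maximal* if its vertex set is inclusion-maximal among such cycles.

**Lemma 2.1.** *Let $C$ be $\Lambda$-maximal, let $H$ be a component of $G-C$, and let $X=N(H)\setminus V(\Lambda)$. Then $N(H)$ is a cutset, and $X^+$ is independent and anticomplete to $H$. Every other component of $G-C$ is adjacent to at most one vertex of $X^+$. The same holds for $X^-$.*

**Proof.** The ends of an edge in $E(C)\setminus E(\Lambda)$ cannot both lie in $N(H)$. Hence $N(H)$ is a cutset and $X^+$ is anticomplete to $H$. The rest follows by exchanges. ∎

**Lemma 2.2.** *Let $U,U'$ be disjoint vertex sets outside a cycle $C$, and let $E,E'\subset V(C)$ have size at least $\alpha-d$. For each pair in $E$, fix a path joining it with nonempty interior in $U$. Do the same for $E'$ and $U'$. If $|E\setminus E'|>3d+2$, then there is a cycle formed from $V(C)$ and either one of these paths or one of each kind. It contains every edge of $C$ with no end in $E\cup E'$.*

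**Proof.** Suppose that no such cycle exists. By exchanges, $E^+$, $E^-$ and $E'^+$ are independent. Take a maximum matching $\{x_i^+u_i^+:1\le i\le r\}$ with $x_i\in E\setminus E'$ and $u_i\in E'\setminus E$. König's theorem gives $|E\cup E'|-r\le\alpha$. So both $E\setminus E'$ and $E'\setminus E$ have size at most $r+d$, and it suffices to prove $r\le2d+2$. Assume $r\ge2$.

For $i\ne j$, delete the edges of $C$ leaving $x_i,x_j,u_i,u_j$. Add the edges $x_i^+u_i^+$ and $x_j^+u_j^+$, and the fixed $x_ix_j$-path and $u_iu_j$-path. The result is a single cycle unless the cyclic order is $x_i,x_j,u_j,u_i$ or $x_j,x_i,u_i,u_j$. Thus the arcs $x_i\overrightarrow Cu_i$ are nested, and we may assume that the order is $x_1,\dots,x_r,u_r,\dots,u_1$.

Let $\Gamma=V(x_1^+\overrightarrow Cx_r)$. Suppose that $x^-u^+\in E(G)$ for some $x\in E\cap\Gamma$ and $u\in E'\setminus(\Gamma\cup\{u_1\})$. Note that $x\ne x_1^+$, since $E^+$ is independent. Close $x\overrightarrow Cx_1$ into a cycle by the fixed path through $U$. On this cycle, make the exchange given by the fixed $u_1u$-path and the path $u_1^+x_1^+\overrightarrow Cx^-u^+$. This yields a forbidden cycle.

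Hence the disjoint sets $(E\cap\Gamma)^-$ and $(E'\setminus(\Gamma\cup\{u_1\}))^+$ have an independent union. It follows that $|E\cap\Gamma|-|E'\cap\Gamma|\le d+1$. But $\Gamma$ contains $x_2,\dots,x_r$ and at most $d$ vertices of $E'\setminus E$. Therefore $r-1-d\le d+1$. ∎

The next lemma is a variant of the Path Lemma in [13].

**Lemma 2.3.** *Let $B$ be 2-connected or $K_2$, let $u,v\in V(B)$ be distinct, and let $W\subset V(B)$ with $|W|\le1$. There is a $uv$-path $P$ such that either $V(B)\subset V(P)\cup W$, or some $y\in V(P)\setminus(\{u,v\}\cup W)$ has all its neighbors in $V(P)\cup W$.*

**Proof.** We use induction, the case $B=K_2$ being trivial. If $B-u$ is a block, put $B'=B-u$ and $v'=v$. Otherwise let $B'$ be an endblock of $B-u$, with cutvertex $v'$, such that $v\notin V(B'-v')$. The vertex $u$ has a neighbor $u'$ in $B'-v'$.

Suppose that $V(B'-v')\ne W$. Apply induction to $B',u',v'$ and $W\cap V(B')$, and extend the resulting path to a $uv$-path. In the first outcome, any vertex of $B'-v'$ outside $W$ serves as $y$. In the second, the vertex given by induction does.

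Otherwise $W=\{w\}$ and $N_B(w)=\{u,v'\}$. Apply induction to $B-w+uv'$ with $W=\emptyset$, and replace $uv'$ by $uwv'$ if the path uses it. ∎

Let $f(L)$ be the largest order of an induced forest in $G[L]$. The function $f$ is monotone and subadditive, and $\alpha(L)\le f(L)\le2\alpha(L)$. A path in $U$ is *reducing* if one of its vertices has at most one neighbor in $U$ off the path. If $U$ is a component of $G[L]$, deleting a reducing path from $L$ decreases $f(L)$.

**Lemma 2.4.** *Let $G[U]$ be connected, and let $N(U)$ be a cutset. There are a connected set $B_0\subset U$ and a set $E\subset N(U)$ with the following properties, where $\delta=\kappa-|E|$.*

1. *Any two vertices of $E$ are joined by a path whose interior is a reducing path in $U$. If $U$ is a clique, the interior can cover $U$.*
2. *Every vertex of $B_0$ has at most $|B_0|$ neighbors in $U$.*
3. *Either $\delta\le1$, or $|B_0|\ge2$ and $(|B_0|-1)(\delta-1)\le|N(B_0)\setminus U|-\kappa+1$.*

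*In particular, $\delta\le|N(U)|-\kappa+2$.*

**Proof.** Let $B$ be an endblock of $G[U]$, or $G[U]$ itself if it is a block. Let $W$ consist of the cutvertex in $B$, if any, and put $B_0=V(B)\setminus W$. Then (2) holds. If $|B_0|=1$, take $E=N(B_0)\setminus U$.

Now let $|B_0|\ge2$. Call a vertex of $N(B_0)\setminus U$ *private* if it has exactly one neighbor in $B_0$, and let $\mu$ be the number of the others. Let $E$ consist of these $\mu$ vertices and one private neighbor of each vertex of $B_0$ that has one. Any two vertices of $E$ have distinct neighbors in $B_0$, so Lemma 2.3 gives (1).

If some vertices of $B_0$ have no private neighbor, then the set of all such vertices has at most $|E|+1$ neighbors. Hence $\delta\le1$. Otherwise $|E|=\mu+|B_0|$, and each vertex of $B_0$ has at least $\delta$ private neighbors. Then $|N(B_0)\setminus U|\ge\mu+\delta|B_0|$, which gives (3). ∎

From now on, $b$ is a positive integer with $\alpha\le\kappa+b$ and with $\kappa/b$ large. We write $O(b)$ for a quantity whose absolute value is at most an absolute constant times $b$, and *almost all* means all but $O(b)$. The implied constants do not depend on the lower bounds assumed for $\kappa/b$ and $-s(G)/b$.

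## 3 Almost spanning cycles

**Theorem 3.1.** *There is an absolute constant $c$ with the following property. Suppose that $\alpha\le\kappa+b$, $\kappa\ge cb$ and $s(G)\le-cb$. Then every matching $M$ with at most $b$ edges lies on a cycle $C$ with $f(V(G)\setminus V(C))\le8$.*

**Proof.** By the Häggkvist–Thomassen theorem, some cycle contains $M$. Choose such a cycle $C$, with $L=V(G)\setminus V(C)$, so that $(f(L),|L|)$ is lexicographically minimal. Then $C$ is $M$-maximal. Suppose that $f(L)\ge9$.

Fix a component $H$ of $G[L]$, and call the vertices of $X=N(H)\setminus V(M)$ *hubs*. By Lemma 2.1, $\kappa-2b\le|X|\le\alpha$. For a hub $x$, the *segment* $S_x$ is the component of $C-X$ beginning at $x^+$. Let $\ell_x$ be its last vertex.

**Claim 3.1.** *For every component $H'$ of $G[L]$, the sets $N(H')$ and $X$ differ in $O(b)$ vertices. Moreover, $\alpha(L)=O(b)$.*

**Proof.** The first assertion follows from Lemma 2.2.

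Consider the hubs $x$ for which $x^+$ has a neighbor in some component $H_x$ of $G[L]$. By Lemma 2.1 these components are distinct, and each is adjacent to almost all hubs. If the number of such $x$ exceeds a suitable multiple of $b$, Turán's theorem gives three of them, $x,y,z$ in cyclic order, each adjacent to the components of the other two. Passing through these components, we obtain the cycle
$$xH_yy^+\overrightarrow CzH_xx^+\overrightarrow CyH_zz^+\overrightarrow Cx,$$
contrary to maximality. Thus $L$ is anticomplete to almost all of $X^+$, and $\alpha(L)=O(b)$. ∎

Let $c_1$ be a large absolute constant. A clique $Q\subset V(C)\setminus V(M)$ with no neighbor in $L$ is *light* if more than $c_1b$ hubs have no neighbor in $Q$, and *standard* otherwise. Every subset of a light set is light.

An *improvement* is a cycle $C'$ containing $M$ that meets $L$ in one or two subpaths, and such that $V(C)\setminus V(C')$ is a union of at most four pairwise anticomplete light sets.

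**Claim 3.2.** *There is no improvement.*

**Proof.** Let $C'$ be an improvement. For a cycle $C''$, let $q(C'')$ be the number of maximal subpaths in which it meets $L$. Choose a longest cycle $C''$ that contains $M$ and $V(C')$ and satisfies
$$q(C'')+f(L\setminus V(C''))\le f(L)+2.\tag{1}$$
The cycle $C'$ shows that this choice is possible.

Cliques have $f\le2$, so the choice of $C$ gives $f(L\setminus V(C''))\ge f(L)-8$. Hence $q(C'')\le10$, and $G-C''$ has a component $U\subset L$. The choice of $C$ also shows that $C''$ misses a vertex of $C$. So $G-C''$ has a component $T$ contained in one of the light sets.

On each subpath of $C''$ in $L$, the set $U$ has at most $\alpha(L)+1$ neighbors. Otherwise an exchange within that subpath would lengthen $C''$ and preserve (1). By Claim 3.1, $|N(U)\setminus X|=O(b)$. Lemma 2.4 now gives a set $E\subset X$ of size $\kappa-O(b)$ whose pairs are joined through reducing paths in $U$.

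The set $E'=N(T)\setminus V(M)$ avoids $L$ and has size at least $\kappa-2b$. Apply Lemma 2.2 to $E$ and $E'$. A cycle given by that lemma would contain $M$ and every edge of $C''$ inside $L$. It would also satisfy (1), because any new subpath in $L$ is reducing. This contradicts the choice of $C''$.

Hence $|E\setminus E'|=O(b)$, and $T$ is adjacent to almost all hubs. The implied constant does not depend on $c_1$, so this is impossible for large $c_1$. ∎

No segment is light, since otherwise we could replace it by a path through $H$. Let $D_x$ be the shortest initial subpath of $S_x$ that is not light, and let $w_x$ be its last vertex.

**Claim 3.3.** *The paths $D_x$ are pairwise anticomplete, and almost all of them are standard.*

**Proof.** Suppose that $z\in D_x$ and $z'\in D_y$, with $x\ne y$, are joined by an edge or through a component of $G[L]$ other than $H$. Choose $z,z'$ as early as possible. Then the parts of $D_x$ and $D_y$ before $z$ and $z'$ are light and anticomplete. So $xHy\overleftarrow Czz'\overrightarrow Cx$, with the given connection from $z$ to $z'$, is an improvement.

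It follows that at most $\alpha-|X|$ of the paths $D_x$ are not cliques. At most $2b$ meet $V(M)$, and by Claim 3.1 only $O(b)$ others have a neighbor in $L$. The rest are standard. ∎

Let $Q$ be standard and $z\in Q$. A hub $y$ is *reachable from* $(Q,z)$ if there is a $zy$-path in $G[Q\cup\{y\}]$ that omits only a light subset of $Q$. Almost all hubs are reachable. Indeed, if $Q\setminus\{z\}$ is standard, we can use paths covering $Q$. If it is light, every hub adjacent to $Q$ is reachable.

Call a hub $x$ *good* if $D_x$ is standard and $x$ is reachable from $(D_z,w_z)$ for at least 90% of the standard paths $D_z$. By double counting, almost all hubs are good.

**Claim 3.4.** *If $x,y$ are distinct good hubs, then $x^+\ell_y\notin E(G)$.*

**Proof.** Suppose otherwise. Let $y'=\ell_y^+$, and let $Z$ be the cycle $x^+\overrightarrow C\ell_yx^+$, which contains $y$ and $D_y$. Choose a hub $z\notin\{x,y\}$ such that $D_z$ is standard, $z$ is reachable from $(D_y,w_y)$, and both $x$ and $y$ are reachable from $(D_z,w_z)$.

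If $z\in V(Z)$, follow $C$ from $y'$ to $x$, pass through $D_z$ to $w_z$, follow $Z$ to $z$, and return to $y'$ through $H$.

If $z\notin V(Z)$, follow $C$ from $y'$ to $z$, pass through $D_y$ to $w_y$, and follow $Z$ to $y$. Then pass through $D_z$ to $w_z$, follow $C$ to $x$, and return to $y'$ through $H$.

Both cycles are improvements. ∎

Call $S_x$ *pure* if it is a standard clique and $x$ is good.

**Claim 3.5.** *Almost all segments are pure, and the pure segments are pairwise anticomplete.*

**Proof.** Consider the segments that avoid $V(M)$. Let $R_x$ be the set of last vertices of hamiltonian paths of $G[V(S_x)]$ starting at $\ell_x$. Define $R'_x$ in the same way for paths starting at $x^+$.

By rerouting two segments and making an exchange, we see that the sets $R_x$ are pairwise anticomplete and that no component of $G[L]$ is adjacent to two of them. So almost all are cliques with no neighbor in $L$. The same holds for the sets $R'_x$.

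Take the vertices $x^+$ for all good $x$, together with those $\ell_x$ for which $x$ is good and $\ell_x$ is distinct from and nonadjacent to $x^+$. By Claim 3.4 and Lemma 2.1 this set is independent. Thus, for almost all $x$, the ends of $S_x$ coincide or are adjacent.

Let $x$ be good and have all these properties, and suppose that $S_x$ is nontrivial. A rotation shows that $\ell_x^-\in R_x$. If $v\in R_x\setminus\{x^+\}$, then $v$ is adjacent to $x^+\in R_x$, so another rotation gives $v^-\in R_x$. Hence $R_x=V(S_x)\setminus\{\ell_x\}$. Similarly, $R'_x=V(S_x)\setminus\{x^+\}$. So $S_x$ is a clique with no neighbor in $L$. It contains $D_x$, and is therefore pure. The same conclusion is immediate if $S_x$ is trivial.

An edge between pure segments $S_x,S_y$ would join $R_x$ to $R_y$, join $R'_x$ to $R'_y$, or contradict Claim 3.4. ∎

Call a hub *popular* if, for at least half of the pure segments $S$, it is reachable from $(S,a)$ for both ends $a$ of $S$. Almost all hubs are popular. Let $\mathcal P$ be the family of pure segments whose two neighboring hubs on $C$ are popular, so that $|\mathcal P|=|X|-O(b)$. Let $R$ be the set of vertices of the non-pure segments.

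**Claim 3.6.** *Suppose that $S_1,\dots,S_t\in\mathcal P$ are distinct, $v_1,\dots,v_t\in R$ are distinct, and $v_i$ has a neighbor $z_i\in S_i$ for each $i$. Then $t=O(b)$.*

**Proof.** After discarding $O(b)$ indices, we may assume that $v_i\notin V(M)$ and $v_i^+\in R$ for all $i$. Choose one vertex from each member of $\mathcal P$, avoiding $z_i$ whenever $S_i$ is nontrivial. It suffices to show that these vertices and $v_1^+,\dots,v_t^+$ form an independent set.

If $v_i^+$ is adjacent to the vertex chosen from $S_i$, move $S_i$ between $v_i$ and $v_i^+$ and put a path through $H$ in its old place. This contradicts maximality. Two cases remain.

* If $v_i^+v_j^+\in E(G)$, delete $S_i$, $S_j$ and the edges $v_iv_i^+,v_jv_j^+$ from $C$, and add $v_i^+v_j^+$. Assign $S_i$ to $v_i$ and $S_j$ to $v_j$.
* If $v_i^+$ has a neighbor in some $S\in\mathcal P\setminus\{S_i\}$, delete $S_i$, $S$ and $v_iv_i^+$ from $C$. Assign $S_i$ to $v_i$ and $S$ to $v_i^+$.

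In either case we have three disjoint paths. Four of their ends are popular hubs, where a trivial path counts twice. Each of the other two ends is adjacent to its assigned segment.

Let $v$ be one of the latter ends, lying on a path $P$ and adjacent to a vertex $z$ of its assigned segment $S$. Let $x$ be a hub that is an end of another path $P'$. Choose a pure segment $S^*$, with neighboring hubs $y,y'$ that are untouched so far, such that

* $y$ and $y'$ are reachable from $(S,z)$, and
* $x$ is reachable from $(S^*,a)$ for both ends $a$ of $S^*$.

If $S^*$ lies on $P$, let $y$ be the hub farther from $v$. If it lies on $P'$, let $y$ be the hub nearer to $x$. Delete the edge between $y$ and $S^*$. Join $v$ to $y$ through $S$, and reroute $S^*$ to join $y'$ to $x$. This creates no cycle, eliminates the ends $v$ and $x$, and reduces the number of paths by one.

After doing this twice, we have one path joining two hubs. Close it through $H$. The omitted vertices form light subsets of at most four pure segments, so we have an improvement. ∎

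By König's theorem, we can delete $O(b)$ vertices of $R$ and discard $O(b)$ members of $\mathcal P$ so that no edge remains between the two. After we also delete $X$, every remaining member of $\mathcal P$ is a component. Hence $s(G)\ge-O(b)$, a contradiction for large $c$. This proves Theorem 3.1. ∎

## 4 A stability theorem

**Theorem 4.1.** *There is an absolute constant $c$ such that every graph with $\alpha=\kappa+m$, $m\ge1$ and $s(G)\le-cm$ is hamiltonian.*

Suppose that $G$ is a counterexample. In the next two lemmas, $b\ge m$ and $-s(G)/b$ is larger than a suitable absolute constant. Note that $\kappa\ge-s(G)$.

An *absorber* for a vertex $y$ is a pair of linear forests without isolated vertices, its *empty* and *full states*. Their components join the same pairs of ends, and the vertex set of the full state is that of the empty state together with the new vertex $y$. In a cycle, either state can be replaced by the other, provided that $y$ is not used elsewhere.

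**Lemma 4.2.** *If $|Z|\le b$ and $y\notin Z$, then $y$ has an absorber with at most 30 vertices that avoids $Z$.*

**Proof.** Call a vertex $u$ *rich* if $G[N(u)]$ has a matching with $b+30$ edges, and *poor* otherwise. A triangle is an absorber for each of its vertices. So any few rich vertices have disjoint triangle absorbers that avoid $Z$ and the other vertices used below. In particular, we may assume that $y$ is poor.

Each poor vertex $u$ has an independent set $I_u\subset N(u)\setminus(Z\cup\{y\})$ of size $\kappa-O(b)$. The bound $\alpha\le\kappa+b$ therefore gives the following, for a suitable absolute constant $c_2$.

$(*)$ *Let $u$ be poor, let $J$ be independent with $|J|\ge c_2b$, and let $u\notin Z'$ with $|Z'|\le b+30$. Then $G-Z'$ has a path of length one or two from $u$ to $J\setminus\{u\}$.*

Let $J$ be the set of rich vertices in $I_y$.

*Case 1: $|J|\ge c_2b$.* In the connected graph $G-Z-y$, some vertex of $J$ has distance at most five from another vertex of $I_y$. Otherwise we could add to $I_y$ one vertex at distance two from each vertex of $J$, obtaining an independent set of size greater than $\alpha$.

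Take such a short path. If it contains a poor vertex, stop at the first one and continue to a new vertex of $J$ by $(*)$. In either event, $y$ lies on a cycle of length at most nine with an edge $e$, not incident with $y$, such that all its vertices other than $y$ and the ends of $e$ are rich. Give these rich vertices triangle absorbers. The empty state for $y$ consists of $e$ and the full states of these absorbers. The full state consists of the cycle minus $e$ and their empty states.

*Case 2: $|J|<c_2b$.* Put $P=I_y\setminus J$ and $Q=N(P)\setminus(Z\cup\{y\})$. Suppose that there is a path $xaa'x'$ with distinct $x,x'\in P$ and $a,a'\in Q$.

If $a$ and $a'$ are rich, we can replace $xaa'x'$ by $xyx'$ and insert $a,a'$ by triangle absorbers. This gives an absorber for $y$. Otherwise we may assume that $a'$ is poor. Applying $(*)$ to $x$ and $I_{a'}$ gives an $xa'$-path $R$ of length at most three avoiding $Z\cup\{y,a,x'\}$. Then $axRa'x'$ and $aa'Rxyx'$ form an absorber.

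So we may assume that the ends of each edge in $Q$ have the same unique neighbor in $P$. The set $Q_0$ of vertices of $Q$ with at least two neighbors in $P$ is then independent.

Fix $x_0\in P$. For each other $x\in P$ with a neighbor in $Q\setminus Q_0$, choose one such neighbor. These vertices extend $I_{x_0}$ to an independent set, so there are only $O(b)$ of them. Deleting $Q_0\cup Z\cup\{y\}$ therefore isolates $\kappa-O(b)$ vertices. Since $|Q_0|\le\alpha$, we obtain $s(G)\ge-O(b)$, a contradiction. ∎

A *flower* is a union of cycles, its *petals*, any two of which meet exactly in a vertex $h$, its *center*. Each petal has a specified edge not incident with $h$, its *hinge*. It also has a specified vertex, its *mark*, distinct from $h$ and the ends of the hinge. The marks are required to be independent in $G$. All vertices of the flower except the ends of hinges are called *optional*.

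**Lemma 4.3.** *If $|Z|\le b$ and $k\le b$, then $G-Z$ contains a flower with $k$ petals, each of length at most 300.*

**Proof.** Choose a matching $M$ with at most $b$ edges that covers $Z$. By Theorem 3.1, there is an $M$-maximal cycle $C$ with $f(V(G)\setminus V(C))\le8$. Choose $h\notin V(C)$ and a fan of $\kappa$ paths from $h$ to $C$. We may assume that the part of each path outside $C$ is induced, and hence has at most eight vertices.

Keep $\lfloor\kappa/20\rfloor$ of these paths whose ends $x$ satisfy $x,x^+\notin V(M)$, and extend each by $xx^+$. By Lemma 2.1 the resulting *routes* meet only in $h$, and their ends are independent. Their interiors contain at most $0.4\kappa$ vertices in total.

We construct the petals one at a time. Delete $Z$, $h$, the interiors of all routes, and the earlier petals. The remaining graph is connected and contains at least $\kappa/30$ ends of routes. Two of these ends are at distance at most 241. Otherwise, shortest paths of length 120 starting at these ends would be pairwise anticomplete, giving $\alpha\ge61\kappa/30>2\kappa$.

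Join a closest pair of ends by a shortest path. Together with the two routes it forms a petal. Take the last edge of one route as its hinge and the end of the other as its mark. ∎

**Proof of Theorem 4.1.** Let $k=c_3m$, where the absolute constant $c_3$ will be large. By Lemmas 4.2 and 4.3, choose eight disjoint flowers with $k$ petals each, and three absorbers for every optional vertex. Apart from the vertex they absorb, the absorbers are chosen disjoint from each other and from the flowers.

Altogether we use at most $b=c_4k$ vertices, where $c_4$ is absolute and independent of $c_3$. The lemmas apply once $c$ is large in terms of $c_3c_4$. The set $\Pi$ of vertices of the centers and their absorbers has size at most 800.

Delete the optional vertices. Replace each path in the empty state of an absorber by a single edge between its ends, deleting its interior. These new edges and the hinges form a matching. The new graph has connectivity at least $\kappa-b$, independence number at most $\alpha$, and scattering number at most $s(G)+b$.

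Apply Theorem 3.1 to this graph and matching, with $2b$ in place of $b$. Restore the paths and insert the optional vertices. We obtain a cycle $C$ of $G$ whose complement $L$ satisfies $f(L)\le8$.

We now enlarge $C$ in steps. Initially all flowers and petals are *live*. We maintain that $C$ contains the hinge of each live petal, and one full and two empty absorbers for each of its optional vertices. Let $\Lambda$ be the union of these subgraphs.

Before each step, extend $C$ to a $\Lambda$-maximal cycle. Let $U$ be a component of $G-C$. Lemma 2.1 gives $|N(U)|\le\alpha+b$. Take $B_0,E,\delta$ from Lemma 2.4. We assume for now that there is a live flower and that every live flower has at least $k/2$ live petals.

*Case 1: $\delta>k/4$.* Lemma 2.4(3) gives $|B_0|\le25c_4$ and
$$|N(B_0)\setminus U|\ge\kappa+\delta-2>\alpha+|\Pi|.$$
So we can make an exchange through $B_0$ at two vertices outside $\Pi$. It inserts a vertex having at most $25c_4$ neighbors outside the old cycle. If it removes an edge from a hinge or an absorber, we declare the corresponding petal dead. At most two petals die.

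*Case 2: $\delta\le k/4$.* Choose a live flower, and let $Y$ be the set of optional vertices in its live petals. Then $G[Y]$ is connected and $\alpha(Y)\ge k/2$. Remove $Y$ from $C$ by switching absorbers.

Suppose first that $E$ contains two vertices $y,y'\in Y$. The flower contains disjoint paths from $y,y'$ to the two ends of a live hinge, with all other vertices in $Y$. This is clear if $y,y'$ lie on a common petal. Otherwise, go from $y$ away from the center to the hinge of its petal, and from $y'$ through the center to the other end of that hinge. Join $y$ to $y'$ through a reducing path in $U$, and replace the hinge by the resulting path.

Otherwise $E_1=E\setminus(Y\cup\Pi)$ has size at least $\kappa-k/4-801$. For large $c_3$ we have
$$|E_1|-1+\alpha(Y)>\alpha.$$
Taking successors on the present cycle, it follows that two vertices of $E_1^+$ are adjacent or both have neighbors in $Y$. Make the corresponding exchange, using a reducing path in $U$.

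In both subcases we have removed at most two edges. Each unused vertex of $Y$ therefore has an intact absorber, by which we reinsert it. Declare this flower dead, together with the at most two other petals that were damaged. The value of $f(V(G)\setminus V(C))$ has decreased.

Case 2 occurs at most eight times, so a live flower is available whenever $C$ is not spanning. Choose one inserted vertex as described from each occurrence of Case 1. Each chosen vertex has at most $25c_4$ neighbors among the later ones, and all lie in the original set $L$. Since $\alpha(L)\le8$, Case 1 occurs at most $8(25c_4+1)$ times.

The number of steps is thus bounded independently of $c_3$. For large $c_3$, every live flower keeps at least $k/2$ live petals, as assumed. The process ends with a hamiltonian cycle, a contradiction. ∎

## 5 Proofs of Theorems 1.4 and 1.6

**Lemma 5.1.** *Suppose that $p(G-S)\le|S|$ for every cutset $S$. Let $X,Z$ be disjoint sets such that $G-(X\cup Z)$ has at least $2|Z|+2$ complete components. Then $p(G-X)\le|X|$.*

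**Proof.** Choose a maximal set $Z_0\subset Z$ that is adjacent to at most $2|Z_0|$ of these cliques, and let $Z_1=Z\setminus Z_0$. At least two cliques are not adjacent to $Z_0$, and all such cliques are components of $G-(X\cup Z_1)$. Hence this graph is covered by at most $|X|+|Z_1|$ paths.

By maximality and Hall's theorem, we can assign to each vertex of $Z_1$ two adjacent cliques among these components, using no clique twice. Each vertex of $Z_1$ then joins two paths into one. ∎

**Proof of Theorem 1.6.** Necessity is clear. Suppose that $G$ satisfies the condition and is not hamiltonian. By Theorem 1.1, $m=\alpha-\kappa\ge1$. Theorem 4.1 gives a cutset $S$ with $|S|-\omega(G-S)<b$, where $b$ is an absolute constant times $m$. For small $\varepsilon$, the ratio $\kappa/b$ is as large as we wish.

Both $|S|$ and $\omega(G-S)$ equal $\kappa+O(b)$. Almost all components of $G-S$ are complete, and the union of the others has independence number $O(b)$. In this proof, a *clique* means a complete component of $G-S$.

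For each clique $Q$, Lemma 2.4 gives a set $E(Q)\subset S$ of size $\kappa-O(b)$ whose pairs are joined by paths with interior $Q$. Let $X$ consist of the vertices that lie in $E(Q)$ for at least 90% of the cliques. We now call these vertices *hubs*. Then $|S\setminus X|=O(b)$, and Lemma 5.1 gives $p(G-X)\le|X|$.

Take a minimum path cover of $G-X$. Almost all cliques are incident with no edge of the cover leading to $S\setminus X$, and each such clique is covered by a single path. Remove these paths, and let $\Phi$ be the remaining linear forest. Hubs and cliques outside $\Phi$ are *free*. Define
$$D=\#\{\text{free hubs}\}-\#\{\text{free cliques}\}+\#\{\text{ends of }\Phi\text{ in }X\}-\#\{\text{paths of }\Phi\},$$
where a trivial path has two ends. Initially $D=|X|-p(G-X)\ge0$. Both $D$ and the number of paths of $\Phi$ are $O(b)$.

We shall modify $\Phi$ in $O(b)$ steps, each adding a bounded number of paths, hubs and cliques. Thus $\alpha(V(\Phi))=O(b)$ throughout.

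**Claim 5.1.** *Suppose that a step deletes vertices of $\Phi$ that have no neighbor among the free hubs and free cliques. Then they can be reinserted without changing the ends or the number of paths.*

**Proof.** A component $U$ of the deleted set has at least $\kappa$ neighbors on the paths. Orient the paths. Two of these neighbors, $x$ and $y$, have adjacent successors. Delete $xx^+$ and $yy^+$, add $x^+y^+$, and join $x$ to $y$ through $U$. Whether $x,y$ lie on the same path or on different paths, this preserves the ends and the number of paths. Repeat until nothing is left. ∎

**Claim 5.2.** *We can arrange that all ends of $\Phi$ are hubs and that $0\le D=O(b)$.*

**Proof.** Start at an end outside $X$. Delete vertices along its path until reaching the first vertex $w$ with a neighbor outside $\Phi$. If there is no such vertex, delete the whole path. Every hub on $\Phi$ has a neighbor in a free clique, so no hub is deleted.

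If $w$ exists and is not a hub, extend the path from $w$ to a free hub, either directly or through all of a free clique. The latter is possible because a nontrivial clique with one vertex removed still has at least $\kappa-1$ neighbors in $S$. Then apply Claim 5.1.

This reduces the number of ends outside $X$ and increases $D$ by 0 or 1. ∎

Next we reduce $D$. Let $W$ be the set of vertices in $V(\Phi)\setminus S$ that are adjacent to a free hub. Suppose that $D>0$ and that a path of $\Phi-S$ contains two vertices of $W$. Choose two such vertices $w,w'$ with no vertex of $W$ between them, and delete the edges and vertices between them.

If $w,w'$ have distinct free hubs as neighbors, attach these as new ends. Otherwise join $w,w'$ through their common free hub. After applying Claim 5.1, we have decreased $D$ by exactly one.

If no such pair exists but some free clique $Q$ is nontrivial, add to $\Phi$ a path with interior $Q$ between two free hubs. This preserves $D$, and now $Q$ contains two vertices of $W$. We continue until one of the following cases holds.

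*Case 1: $D=0$.* Regard the paths of $\Phi$ and the free hubs as *blocks*. There are as many blocks as free cliques. Join a block to a free clique $Q$ when its ends lie in $E(Q)$. The resulting balanced bipartite graph satisfies the Moon–Moser condition. Its hamiltonian cycle yields one in $G$, a contradiction.

*Case 2: every free clique is trivial, and every path of $\Phi-S$ contains at most one vertex of $W$.* Then $|W|=O(b)$. All neighbors of $V(\Phi)\setminus(S\cup W)$ lie in $W\cup(S\cap V(\Phi))$, a set of size $O(b)<\kappa$. Hence $V(\Phi)\subset S\cup W$, and $|V(\Phi)|=O(b)$.

Let $X'$ be the set of free hubs and $Y'$ the set of vertices of the free cliques. Both have size $\kappa+O(b)$, and every vertex of either is adjacent to at least 80% of the other. Every other vertex has at least $\kappa/3$ neighbors in $X'$ or in $Y'$. Put it on the side opposite to such a set. This gives a partition $V(G)=A\cup B$, with $X'$ and $Y'$ on opposite sides, where we may assume $0\le|A|-|B|=O(b)$.

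We have $p(G[A])\le|B|$. This is clear if $G[A]$ has a matching with $|A|-|B|$ edges. Otherwise $G[A]$ has a vertex cover $Z$ of size $O(b)$, and Lemma 5.1 applies to $B$ and $Z$.

Cover $A$ by exactly $|B|$ paths, and regard these paths and the vertices of $B$ as blocks. Almost all blocks are single vertices of $X'\cup Y'$. Extend each exceptional block at both ends by unused single vertices of $X'\cup Y'$ from the opposite side, and count the resulting path as a block of that opposite side. Each such operation reduces the number of blocks on both sides by one.

Now every block has its ends in $X'$ or its ends in $Y'$. Join two blocks on opposite sides when each end of one is adjacent to each end of the other. The Moon–Moser condition holds again, and $G$ is hamiltonian. This contradiction proves Theorem 1.6. ∎

It remains to bound path covers in terms of cutsets.

**Lemma 5.2.** *Every graph $F$ has a set $T\subset V(F)$ such that $2p(F)\le\alpha(F)+\omega(F-T)-|T|$.*

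**Proof.** Let $I$ be a maximum independent set. Take a maximum family of disjoint paths as in Gallai's theorem, say $\nu$ paths, and a set $T$ attaining the minimum there. Then
$$|I|\le|T|+2(\nu-|T|)+\omega(F-T).$$

Delete the interiors of the $\nu$ paths. Orient the edges at their $2\nu$ ends away from those ends, which is possible since $I$ is independent. Orient all other edges arbitrarily. The Gallai–Milgram theorem covers this digraph by at most $|I|$ directed paths, and the $2\nu$ ends are initial vertices of distinct paths. Restoring the $\nu$ paths gives $p(F)\le|I|-\nu$. The two inequalities prove the lemma. ∎

**Proof of Theorem 1.4.** Let $S$ be a cutset, and apply Lemma 5.2 to $F=G-S$. We have
$$\omega(F-T)-|T|\le s(G)+|S|.$$
This follows from the definition of $s(G)$ if $\omega(F-T)\ge2$, and from $s(G)\ge2-|S|$ otherwise. Therefore
$$2p(G-S)\le\alpha+s(G)+|S|\le\kappa+1+|S|\le2|S|+1.$$
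Thus $p(G-S)\le|S|$ for every cutset $S$, and Theorem 1.6 shows that $G$ is hamiltonian. ∎

## References

1. D. Bauer, H. Broersma and E. Schmeichel, Toughness in graphs – a survey, *Graphs Combin.* 22 (2006), 1–35.
2. A. Bigalke and H. A. Jung, Über Hamiltonsche Kreise und unabhängige Ecken in Graphen, *Monatsh. Math.* 88 (1979), 195–210.
3. V. Chvátal, Tough graphs and Hamiltonian circuits, *Discrete Math.* 5 (1973), 215–228.
4. V. Chvátal and P. Erdős, A note on Hamiltonian circuits, *Discrete Math.* 2 (1972), 111–113.
5. R. Diestel, *Graph Theory*, 5th ed., Springer, 2017.
6. F. V. Fomin, P. A. Golovach, N. Jedličková, J. Kratochvíl, D. Sagunov and K. Simonov, Path cover, Hamiltonicity, and independence number: an FPT perspective, arXiv:2403.05943.
7. T. Gallai, Maximum-Minimum Sätze und verallgemeinerte Faktoren von Graphen, *Acta Math. Acad. Sci. Hungar.* 12 (1961), 131–173.
8. T. Gallai and A. N. Milgram, Verallgemeinerung eines graphentheoretischen Satzes von Rédei, *Acta Sci. Math. (Szeged)* 21 (1960), 181–186.
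9. R. Häggkvist and C. Thomassen, Circuits through specified edges, *Discrete Math.* 41 (1982), 29–34.
10. H. A. Jung, On a class of posets and the corresponding comparability graphs, *J. Combin. Theory Ser. B* 24 (1978), 125–133.
11. M. Kouider, Cycles in graphs with prescribed stability number and connectivity, *J. Combin. Theory Ser. B* 60 (1994), 315–318.
12. J. Moon and L. Moser, On Hamiltonian bipartite graphs, *Israel J. Math.* 1 (1963), 163–165.
13. S. O, D. B. West and H. Wu, Longest cycles in $k$-connected graphs with given independence number, *J. Combin. Theory Ser. B* 101 (2011), 480–485.
14. K. Ota and M. Sanka, Some conditions for hamiltonian cycles in 1-tough $(K_2\cup kK_1)$-free graphs, *Discrete Math.* 347 (2024), 113841.
15. L. Pósa, Hamiltonian circuits in random graphs, *Discrete Math.* 14 (1976), 359–364.
16. V. Rödl, A. Ruciński and E. Szemerédi, A Dirac-type theorem for 3-uniform hypergraphs, *Combin. Probab. Comput.* 15 (2006), 229–251.
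17. M. Sanka, On hamiltonian cycles of 1-tough $(P_2\cup kP_1)$-free graphs, arXiv:2605.19508.
18. L. Shi and S. Shan, A note on hamiltonian cycles in 4-tough $(P_2\cup kP_1)$-free graphs, *Discrete Math.* 345 (2022), 113081.
19. H. J. Veldman, Existence of $D_\lambda$-cycles and $D_\lambda$-paths, *Discrete Math.* 44 (1983), 309–316.
20. L. Xu, C. Li and B. Zhou, Hamiltonicity of 1-tough $(P_2\cup kP_1)$-free graphs, *Discrete Math.* 347 (2024), 113755.
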